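\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\W}{\mathbb W_2}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\n}{\mathbf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{\bf Wasserstein Stability of Nonlinear Diffusions without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $\partial_t\rho=\Delta\rho^m$ contracts the quadratic Wasserstein distance when $m\ge1-1/d$, the Ricci curvature is nonnegative and the boundary is convex. We determine what remains true without the two geometric conditions. On any compact connected manifold of dimension $d\ge2$ with smooth boundary, in particular on a bounded smooth non-convex domain, the Neumann semigroup is Lipschitz in this distance, locally uniformly in time, if and only if $m\ge1-1/d$. In that case, for unit volume, its Lipschitz constant is comparable to $\e^{-m\lambda_1t}$ at all times. For $m>1-1/d$, Lipschitz stability extends to equations with distribution dependent drifts. The constant stays bounded as $m\to\infty$ when the volume exceeds the total mass.
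\end{abstract}

\section{Introduction}

Since the work of McCann \cite{Mc} and Otto \cite{O}, the quadratic Wasserstein distance $\W$ has been a basic tool for the porous medium equation ($m>1$) and the fast diffusion equation ($m<1$). The flow of $\partial_t\rho=\Delta\rho^m$ is a $\W$-contraction for $m\ge1-\frac1d$ on convex domains and on manifolds of nonnegative Ricci curvature, see \cite{AGS,CMV,OW,St05}. Displacement convexity, which underlies this theory, is lost as soon as the domain contains an obstacle: the entropy is then not even semiconvex \cite{LS}. We ask for which $m$ the flow is still $\W$-Lipschitz in the initial measure.

On non-convex domains, the answer is known for linear diffusion. See \cite{W05,St25} for the heat flow, \cite{CFM} for related results on the Fisher information, and \cite{W23} for reflecting McKean--Vlasov equations. Interaction equations without diffusion are treated in \cite{CSW}. For nonlinear diffusion, the closest result is due to De Ponti, Muratori and Orrieri \cite{DMO}. For nonlinearities comparable to $\rho^m$ with $m>1$, on complete manifolds without boundary that satisfy a Ricci lower bound and a Sobolev inequality, they obtain a Lipschitz constant growing exponentially in time. To our knowledge the problem has been open for every $m\ne1$ when the boundary is non-convex, and for $m<1$ when the Ricci curvature is negative somewhere. Allowing a constant does not automatically repair a failure of contraction: for large $p$, the porous medium flow on $\mathbb R^d$ is not even Lipschitz in $\mathbb W_p$, see \cite{HL} and the references there.

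We solve the problem for all $m>0$ on all smooth compact manifolds of dimension at least two. After fixing the setting, we describe the results and apply them to aggregation-diffusion around obstacles.

\subsection{The manifold and the equations}

Let $M$ be a compact connected smooth Riemannian manifold of dimension $d\ge2$, with smooth and possibly empty boundary. We write $\n$ for the outward unit normal and $\mathbb I$ for the second fundamental form, so that convexity means $\mathbb I\ge0$. The volume of a set $E$ is $|E|$, and integrals without a specified domain are volume integrals over $M$. We will use the trace and relative isoperimetric inequalities
\begin{gather}
\int_{\partial M}|f|\le C\int(|f|+|\nabla f|),\label{TR}\\
{\rm Per}(E)\ge I(|E|),\qquad I(v):=c_M\{v\wedge(|M|-v)\}^{1-\frac1d},\label{ISO}
\end{gather}
where Per is the perimeter in the interior of $M$.

Let $\PP$ be the space of probability measures on $M$, with the distance $\W$ induced by the intrinsic distance of $M$. Densities are identified with measures. Let $C_N^\infty$ be the class of smooth functions with $\partial_\n\psi=0$; it is dense in $C(M)$ and in $H^1(M)$. Let $\DD$ be the class of strictly positive probability densities $\rho\in C^{2,1/2}(M)$ with $\partial_\n\rho=0$; it is dense in $\PP$. For $m>0$, the Neumann problem
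\begin{equation}\label{E0}
\partial_t\rho_t=\Delta\rho_t^m,\qquad\partial_\n\rho_t|_{\partial M}=0
\end{equation}
defines a semigroup $S_t:\DD\to\DD$. We also consider the no-flux problem with a drift $b$:
\begin{equation}\label{E1}
\partial_t\rho_t=\dv(\nabla\rho_t^m-\rho_tb_t),\qquad\la\nabla\rho_t^m-\rho_tb_t,\n\ra|_{\partial M}=0.
\end{equation}

\begin{defn}
A curve $\mu_\cdot\in C([0,T];\PP)$ is a weak solution of \eqref{E1} if $\mu_t$ has a density $\rho_t$ for $t>0$, $\int_0^T\!\int\rho_t^m\,\dd t<\infty$, and
\begin{equation}\label{WK}
\mu_t(\psi)=\mu_0(\psi)+\int_0^t\!\!\int\big\{\rho_s^m\Delta\psi+\rho_s\la b_s,\nabla\psi\ra\big\}\dd s,\qquad t\in[0,T],\ \psi\in C_N^\infty.
\end{equation}
\end{defn}

\subsection{Summary of main results}

Theorem \ref{T1} shows that $S_t$ is $\W$-Lipschitz, locally uniformly in time, exactly when $m\ge1-\frac1d$. In this range, which includes the endpoint, it gives the Lipschitz constant at every time up to a fixed factor.

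Theorems \ref{T2} and \ref{T3} prove Lipschitz stability for $m>1-\frac1d$ with a given drift and with a distribution dependent drift, respectively. The drift need not be a gradient or be tangent to the boundary, and the initial data are arbitrary probability measures. These two theorems concern the solution obtained as the limit of smooth approximations. We prove that this limit exists and does not depend on the approximating sequence, but we do not claim uniqueness among all weak solutions.

\paragraph{Example 1.1 (Aggregation-diffusion around obstacles).}
Let $D\subset\mathbb R^d$ be any bounded connected smooth domain, let $V,W\in C^2(\mathbb R^d)$, and consider
$$\partial_t\rho=\Delta\rho^m+\dv\{\rho\nabla V+\rho\,\nabla W*\rho\}$$
with zero flux through $\partial D$. The intrinsic and Euclidean distances on $\bar D$ are equivalent. So for either distance and any $m>1-\frac1d$, the solutions given by Theorem \ref{T3} satisfy
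$$\sup_{t\le T}\W(\mu_t,\nu_t)\le C\,\W(\mu_0,\nu_0),\qquad\mu_0,\nu_0\in\PP.$$
If $|D|>1$, one constant serves all $m\ge2$, and the estimate passes to every pointwise limit of the solution maps as $m\to\infty$. This is the regime of the congestion constraint $\rho\le1$ in crowd motion \cite{MRS}, for which the Wasserstein estimate in \cite{DM} requires a convex domain.

\section{Nonlinear diffusion with a given drift}

We follow the Eulerian approach of \cite{OW}, in the dual form used in \cite{AMS,DMO}. Lipschitz stability then amounts to bounding $\int\rho_0|\nabla\phi_0|^2$ by $\int\rho_t|\nabla\phi_t|^2$, where $\phi$ solves the adjoint of the linearized equation. For \eqref{E0} one has
$$\frac12\frac{\dd}{\dd t}\int\rho|\nabla\phi|^2=\int\rho^m\big\{|\nabla^2\phi|^2+(m-1)(\Delta\phi)^2\big\}+\RR(\rho^m),$$
where
\begin{equation}\label{RG}
\RR(G):=\int G\,{\rm Ric}(\nabla\phi,\nabla\phi)+\int_{\partial M}G\,\mathbb I(\nabla\phi,\nabla\phi).
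\end{equation}

For $m=1$, the boundary term is absorbed by multiplying the quadratic functional by a bounded function of $x$ with a suitable normal derivative. This is the dual form of the modified squared distance used against the local time of a reflecting diffusion in \cite{LSz} and \cite[Section 3.2]{W23}. Three obstacles arise when $m\ne1$. For $m<1$, the ratio $\rho^m/\rho$ may be of order $1/t$, which is too large for Gronwall's lemma. For $m=1-\frac1d$, the dissipation controls only the trace-free part of $\nabla^2\phi$. For large $m$, a weight depending on $x$ produces errors that grow with $m$.

We therefore let the weight depend on time and on the density. For $m<1$ we use
$$\int\rho\,\big(A_0+z^{1/4}+A_1z^{1/(1-m)}\big)|\nabla\phi|^2,\qquad z:=t\rho^{m-1}.$$
The second term absorbs the curvature where $z$ is small and also restores control of $\Delta\phi$. The third term absorbs the curvature elsewhere. For $m>1$ we subtract from $\rho$ a time dependent multiple of the internal energy density.

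\subsection{Conditions and main results}

Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, and let
$$\Lip(S_t):=\sup_{\rho\ne\sigma\in\DD}\frac{\W(S_t\rho,S_t\sigma)}{\W(\rho,\sigma)}.$$
For fixed $m$, rescaling the metric and time reduces to the case $|M|=1$.

\begin{thm}[Sharp exponent and rate]\label{T1}
Let $|M|=1$.
\begin{enumerate}
\item[$(1)$] If $m\ge1-\frac1d$, there is a constant $C=C(M,m)$ such that
$$\e^{-m\lambda_1t}\le\Lip(S_t)\le C\e^{-m\lambda_1t},\qquad t\ge0.$$
Hence $S_t$ extends to $\PP$ with the same Lipschitz constant, and the trajectories of the extension are weak solutions.
\item[$(2)$] If $0<m<1-\frac1d$, then $\sup_{t\le T}\Lip(S_t)=\infty$ for every $T>0$.
\end{enumerate}
\end{thm}

Next fix $T,B>0$. We impose the following condition on the drift.
\begin{enumerate}
\item[{\bf(B)}] \emph{$b$ is continuous on $[0,T]\times M$ and Lipschitz in space, with $\|b_t\|_\infty+\|\nabla b_t\|_\infty\le B$ for $t\in[0,T]$.}
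\end{enumerate}
When $m>1$ a drift may create vacuum at the boundary, so we work with the regularized equation
\begin{equation}\label{E2}
\partial_t\rho=\dv(\nabla P(\rho)-\rho b),\quad\la\nabla P(\rho)-\rho b,\n\ra|_{\partial M}=0,\quad P(r):=r^m+\vv r.
\end{equation}
A \emph{regularization} of $b$ is a sequence $(b^j,\vv_j)$ with the following properties. The $b^j$ are smooth, vanish at $t=0$, satisfy {\bf(B)} with a common constant, and $\int_0^T\|b_t^j-b_t\|_\infty\dd t\to0$. Moreover $\vv_j=0$ if $m\le1$, and $0<\vv_j\to0$ if $m>1$. By mollification, a regularization exists whose common constant depends only on $M$ and $B$.

\begin{thm}[Stability with drift]\label{T2}
Let $m>1-\frac1d$ and assume {\bf(B)}. For $\rho_0\in\DD$, the solutions of \eqref{E2} along any regularization converge in $C([0,T];\PP)$ to a limit $S_t^b\rho_0$, which does not depend on the regularization. The maps $S_t^b$ extend continuously to $\PP$, and $S^b_\cdot\mu$ is a weak solution of \eqref{E1}. There is a constant $C=C(M,m,B,T)$ such that, for any $b,\tilde b$ satisfying {\bf(B)},
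\begin{equation}\label{ST}
\W(S_t^b\mu,S_t^{\tilde b}\nu)\le C\Big\{\W(\mu,\nu)+\int_0^t\|b_s-\tilde b_s\|_\infty\dd s\Big\},\qquad t\le T,\ \mu,\nu\in\PP.
\end{equation}
If $|M|>1$, then $C$ can be chosen independently of $m\ge2$.
\end{thm}

We take the following facts from classical parabolic theory \cite{LSU,Li}. Let $\rho_0\in\DD$, $\vv\ge0$, and let $b$ be smooth with $b_0=0$. Then \eqref{E2} has a unique positive solution in the parabolic H\"older class of order $2+\frac12$. It is smooth for $t>0$, and continues as long as its values stay in a compact subset of $(0,\infty)$. By Schauder estimates and the implicit function theorem, it depends on the data in a $C^1$ manner. The $L^1$-distance between two solutions of the same equation is nonincreasing.

The a priori estimates will be proved under the following condition, which in particular makes the solution global (see Lemma \ref{L3}).
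\begin{enumerate}
\item[{\bf(A)}] \emph{$\rho_0\in\DD$; $b$ is smooth, $b_0=0$ and {\bf(B)} holds; and one of the following cases occurs:}
\item[$(1)$] \emph{$m\ge1-\frac1d$, $b=0$ and $\vv=0$, in which case we put $B=0$;}
\item[$(2)$] \emph{$1-\frac1d<m\le1$ and $\vv=0$;}
\item[$(3)$] \emph{$m>1$, $\vv\in(0,1]$ and $\vv\log\min\rho_0\ge-1$.}
\end{enumerate}
Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\rho_0$ or $\vv$, and they depend on $b$ only through $B$. We first bound the density, then estimate the dual equation, and finally return to $\W$.

\subsection{Pointwise estimates on the density}

We use mass concentration comparison (see \cite{Ta,Va}) in a form adapted to barriers. In this subsection $\rho$ is a positive classical solution of \eqref{E2} with $\|b\|_\infty\le B$; the condition $b_0=0$ is not used. For $\lambda\ge0$ let
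$$K(t,\lambda):=\int(\rho_t-\lambda)^+,\qquad L(t,\lambda):=\int(\lambda-\rho_t)^+=K(t,\lambda)+\lambda|M|-1.$$
Let $\bar K$ be continuous on $[t_1,t_2]\times[k,\infty)$, and for $t>t_1$, $\lambda>k$ let it be $C^2$ in $\lambda$ with a left time derivative $\partial_t\bar K$. We call $\bar K$ a \emph{barrier} if $K\le\bar K$ for $t=t_1$, for $\lambda=k$, and for all large $\lambda$. Then either $K\le\bar K$ everywhere, or $K-\bar K$ attains a positive maximum at some $(t,\lambda)$ with $t>t_1$ and $\lambda>k$. We call such a point a \emph{contact point}. Barriers $\bar L$ for $L$ are defined in the same way.

\begin{lem}\label{L1}
At a contact point, $V:=|\{\rho_t>\lambda\}|=-\partial_\lambda\bar K$. If moreover $\kappa:=\partial_\lambda^2\bar K>0$ and
\begin{equation}\label{C1}
P'(\lambda)I(V)\ge2B\lambda\kappa,
\end{equation}
then
\begin{equation}\label{C2}
\partial_t\bar K\le-\frac{P'(\lambda)I(V)^2}{2\kappa}.
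\end{equation}
The same holds for $\bar L$, except that $\partial_\lambda\bar L=U:=|M|-V$.
\end{lem}

\begin{proof}
The convex function $K(t,\cdot)$ is touched from above at $\lambda$ by a $C^2$ function. Hence its one-sided derivatives $-|\{\rho_t\ge\lambda\}|$ and $-|\{\rho_t>\lambda\}|$ both equal $\partial_\lambda\bar K$. In particular $|\{\rho_t=\lambda\}|=0$, so $K$ is differentiable in $t$ at this point and
$$\partial_t\bar K\le\partial_tK=\int_{\{\rho_t>\lambda\}}\partial_t\rho.$$
Let $\omega_h(r):=h^{-2}(h-|r-\lambda|)^+$. Testing \eqref{E2} with $\int_0^\rho\omega_h(r)\dd r$ gives
$$\partial_tK=-\lim_{h\downarrow0}\int\omega_h(\rho)\big\{P'(\rho)|\nabla\rho|^2-\rho\la b,\nabla\rho\ra\big\}.$$
By the contact property,
$$\int\omega_h(\rho)=\frac{K(t,\lambda+h)+K(t,\lambda-h)-2K(t,\lambda)}{h^2}\le\kappa+o(1).$$
By the coarea formula and \eqref{ISO}, $Q_h:=\int\omega_h(\rho)|\nabla\rho|\ge I(V)-o(1)$. The Cauchy--Schwarz inequality now yields
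$$\partial_tK\le\limsup_{h\downarrow0}\Big\{-\Big(\frac{P'(\lambda)}\kappa-o(1)\Big)Q_h^2+(B\lambda+o(1))Q_h\Big\},$$
and \eqref{C2} follows from \eqref{C1}. The assertion for $\bar L$ is the same statement, because $L-K$ is affine in $\lambda$ and independent of $t$.
\end{proof}

\begin{lem}\label{L2}
Let $m>0$ and $\vv\ge0$.
\begin{enumerate}
\item[$(1)$] For $\delta>0$ there is $c_0>0$, depending only on $M$, $\delta$ and $m\wedge1$, with the following property. Suppose $\int_{\{\rho_t>k\}}\rho_t\le\mm$ on $[0,T]$ for some $k\ge0$ and $\mm>0$. Let $\Lambda$ be continuous and piecewise $C^1$, with $\Lambda(0)\ge2\|\rho_0\|_\infty$ and
$$\Lambda\ge(2k)\vee\frac{(1+\delta)\mm}{|M|},\qquad|\dot\Lambda|\le c_0\Lambda^m\Big(\frac\Lambda\mm\Big)^{\frac2d},\qquad B\le c_0\Lambda^{m-1}\Big(\frac\Lambda\mm\Big)^{\frac1d}.$$
Then $\rho_t\le\Lambda(t)$ on $[0,T]$.
\item[$(2)$] Let $|M|=1$. For $v\in(0,1)$ there is $C_v>0$ such that $\rho_{t_2}\ge\ell$ whenever $\ell>0$,
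$$\inf_{t\in[t_1,t_2]}|\{\rho_t>2\ell\}|\ge v\quad\text{and}\quad\min_{[\ell,2\ell]}P'\ge C_v\Big(B+\frac1{t_2-t_1}\Big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $y_0:=\frac\delta{2+2\delta}<\frac12$, take $A\ge4$ with $A^dy_0^{d+1}\ge d+1$, and let $a:=A(m\vee1)$. For $\lambda\ge k$ define
$$\bar K:=\frac{\mm a^d}{d+1}\,y^{d+1},\qquad y:=\Big(1-\frac\lambda{\Lambda(t)}\Big)^+.$$
We have $K\le\mm\le\bar K$ wherever $y\ge y_0$, and $K(0,\lambda)=0$ for $\lambda\ge\Lambda(0)/2$. So $\bar K$ is a barrier. At a contact point, $y<y_0$ and $K>0$, whence $V>0$. Moreover
$$V=\frac\mm\Lambda(ay)^d\le\frac\mm\lambda\le\frac{2\mm}\Lambda\wedge\frac{|M|}{1+\delta/2},\qquad\kappa=\frac{da}\Lambda\Big(\frac\mm\Lambda\Big)^{\frac1d}V^{1-\frac1d}.$$
Thus $I(V)\ge cV^{1-1/d}$ and $(m\vee1)y\le\frac12$. By Bernoulli's inequality, $P'(\lambda)\ge\frac m2\Lambda^{m-1}$. Since $m/a=(m\wedge1)/A$, condition \eqref{C1} holds for small $c_0$, and \eqref{C2} gives
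$$\partial_t\bar K\le-c\,\Lambda^m(\Lambda/\mm)^{\frac1d}V^{1-\frac1d},$$
where $c$ depends only on $M$, $\delta$ and $m\wedge1$. On the other hand,
$$\partial_t\bar K=V\lambda\dot\Lambda/\Lambda\ge-(2\mm/\Lambda)^{\frac1d}V^{1-\frac1d}|\dot\Lambda|.$$
This is a contradiction for small $c_0$. Hence $K(t,\Lambda(t))\le0$.

(2) For $\lambda\ge0$ define
$$\bar L:=2\ell(y^{d+1}+s^d),\qquad y:=\Big(\frac\lambda\ell-1\Big)^+,\qquad s:=\frac{t_2-t}{t_2-t_1}.$$
We have $L(t,0)=0$, and $L\le\lambda\le\bar L$ if $t=t_1$ or $\lambda\ge2\ell$. So $\bar L$ is a barrier. At a contact point $L>0$, so $U=2(d+1)y^d>0$ and $\lambda\in(\ell,2\ell)$. Then $V\ge v$, $I(V)\ge c_MvU^{1-1/d}$, and $\kappa=c_dU^{1-1/d}/\ell$ for a constant $c_d$. For large $C_v$, \eqref{C1} holds and \eqref{C2} gives
$$\partial_t\bar L\le-cv^2P'(\lambda)\,\ell\,U^{1-\frac1d}.$$
But $2\ell s^d\le\bar L<L\le2\ell U$, so $\partial_t\bar L\ge-2d\ell U^{1-1/d}/(t_2-t_1)$. This is a contradiction for large $C_v$. Hence $L(t_2,\ell)\le0$.
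\end{proof}

For $m>1$, introduce the energy density and the pressure
$$E(r):=\frac{r^m}{m-1}+\vv(r\log r-r),\qquad p(r):=E'(r)=\frac{mr^{m-1}}{m-1}+\vv\log r.$$
They satisfy $rp-E=P$ and $rp'=P'$. For $m<1$ we write $n:=\frac1{1-m}$, so that $m\ge1-\frac1d$ means $n\ge d$.

\begin{lem}\label{L3}
Assume {\bf(A)} and let $\beta:=m-1+\frac2d$.
\begin{enumerate}
\item[$(1)$] There are constants $c_0>0$ and $\Lambda_*\ge1$ such that
\begin{equation}\label{UB}
\rho_t\le\Lambda(t):=(c_0\beta t)^{-1/\beta}\vee\Lambda_*.
\end{equation}
If $|M|>1$ and $m>1$, then $c_0$ and $\Lambda_*^{m-1+1/d}$ do not depend on $m$.
\item[$(2)$] If $m>1$, then $\vv\log\rho_t\ge-C$, and $C$ does not depend on $m\ge2$.
\item[$(3)$] If $m<1$, then $\rho_t\ge c(t\wedge1)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\delta=|M|-1$ if $|M|>1$, and $\delta=1$ otherwise. Let $\Lambda_*$ be the least number such that $\Lambda_*\ge1\vee\frac{1+\delta}{|M|}$ and $c_0\Lambda_*^{m-1+1/d}\ge B$. Apply Lemma \ref{L2}(1) with $k=0$ and $\mm=1$ to $\Lambda(\cdot+h)$, for small $h>0$.

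(2) We may assume case (3) of {\bf(A)}. Then $p$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$. Let
$$J(u):=\int_0^u\frac{\dd v}{I(v)},\qquad p_0:=\min p(\rho_0)-2BJ(|M|),$$
which are finite, and define
$$\bar L(\lambda):=\int_0^\lambda J^{-1}\Big(\frac{(p(r)-p_0)^+}{2B}\wedge J(|M|)\Big)\dd r.$$
The integrand equals $|M|$ for $r\ge\min\rho_0$. So $\bar L(\lambda)\ge|M|(\lambda-\min\rho_0)^+$, which dominates both $L(0,\lambda)$ and $\lambda|M|-1$. Therefore $\bar L$ is a barrier, and $0<U<|M|$ at a contact point. There $\kappa=I(U)P'(\lambda)/(2B\lambda)$, so \eqref{C1} holds and \eqref{C2} gives $0=\partial_t\bar L<0$. Hence $L\le\bar L$, and so $p(\rho_t)\ge p_0\ge-1-2BJ(|M|)$. Where $\rho_t\le1$, this gives $\vv\log\rho_t\ge p_0-\frac m{m-1}$.

(3) We may assume $|M|=1$ and, by shifting time, $t\le1$. For a small $\eta\in(0,\frac14]$ let
$$\bar K:=1+\eta t^n-\frac y{1+y},\qquad y:=\eta t^{d/2}\lambda^\vartheta,\qquad\vartheta:=1-\frac d{2n}\in\Big[\frac12,1\Big).$$
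This is a barrier on $[0,1]\times[0,\infty)$. At a contact point $\bar K<1$, so $y>\eta t^n$, that is, $\lambda>t^n$. Therefore
$$V=\frac{\vartheta y}{\lambda(1+y)^2}\le\eta\,(t\lambda^{-1/n})^{\frac d2}\le\eta,\qquad\frac{\lambda\kappa}V=1-\vartheta+\frac{2\vartheta y}{1+y}\in(0,2).$$
Since $P'(\lambda)=m\lambda^{-1/n}$ and $\lambda V\le1$, we have $P'(\lambda)V^{-1/d}\ge m\eta^{\frac1n-\frac1d}$. By {\bf(A)}, either $n>d$ or $B=0$, so \eqref{C1} holds for small $\eta$. Then \eqref{C2} gives
$$-\frac{d\lambda V}t\le-\frac{d\lambda V}{2\vartheta t}\le\partial_t\bar K\le-\frac{c_M^2}4P'(\lambda)\lambda V^{1-\frac2d}\le-\frac{mc_M^2}{4\eta^{2/d}}\,\frac{\lambda V}t,$$
which is impossible for small $\eta$. Fix such an $\eta$, so that $K\le\bar K$.

For $\lambda=16t^n$ we have $y\ge4\eta t^n$, and hence $\int\rho_t\wedge(16t^n)=1-K\ge\eta t^n$. It follows that
$$|\{\rho_t>\eta t^n/2\}|\ge\eta/32,\qquad t\in(0,1].$$
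Finally apply Lemma \ref{L2}(2) on $[t/2,t]$ with $\ell=ct^n$. Its hypotheses hold for small $c$, because $\min_{[\ell,2\ell]}P'=m(2c)^{-1/n}/t$.
\end{proof}

\subsection{Gradient estimate for the dual equation}

For $\tau\in(0,T]$ and $\psi\in C_N^\infty$, let $\phi$ solve the backward linear problem
\begin{equation}\label{DU}
\partial_t\phi+P'(\rho)\Delta\phi+\la b,\nabla\phi\ra=0,\qquad\partial_\n\phi|_{\partial M}=0,\qquad\phi_\tau=\psi.
\end{equation}
The solution is classical on $[0,\tau]\times M$ and smooth for $0<t<\tau$. We write $\Gamma:=|\nabla\phi|^2$, and omit the argument $\rho$ from $P(\rho)$ and similar expressions.

\begin{prp}\label{P1}
Assume {\bf(A)}. There is $C=C(M,m,B,T)$ such that
\begin{equation}\label{GE}
\sup_{t\le\tau}\int\rho_t\Gamma_t+\vv\int_0^\tau\!\!\int\rho_t|\nabla^2\phi_t|^2\dd t\le C\int\rho_\tau|\nabla\psi|^2.
\end{equation}
If $|M|>1$, then $C$ does not depend on $m\ge2$.
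\end{prp}

The proof rests on two identities. The first is a weighted form of Reilly's formula \cite{Re}.

\begin{lem}\label{L4}
For any nonnegative $G\in C^1(M)$,
\begin{gather}
\int\big\{\la\nabla G,\nabla\phi\ra\Delta\phi-\nabla^2\phi(\nabla G,\nabla\phi)\big\}=\int G\big\{|\nabla^2\phi|^2-(\Delta\phi)^2\big\}+\RR(G),\label{RE}\\
|\RR(G)|\le C\int\big\{G\Gamma+|\nabla G|\Gamma+G\sqrt\Gamma\,|\nabla^2\phi|\big\}.\label{RB}
\end{gather}
If $F$ and $G$ are smooth functions on $(0,\infty)$ with $G'=F'P'$, then
\begin{equation}\label{ID}
\begin{split}
\frac{\dd}{\dd t}\int F\Gamma={}&2\int\big\{G|\nabla^2\phi|^2+(FP'-G)(\Delta\phi)^2\big\}-\int F''P'|\nabla\rho|^2\Gamma+2\RR(G)\\
&+\int\big\la b,\nabla\{(\rho F'-F)\Gamma\}\big\ra-2\int F\la\nabla_{\nabla\phi}b,\nabla\phi\ra.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The Neumann condition gives $\partial_\n\Gamma=-2\mathbb I(\nabla\phi,\nabla\phi)$. By Bochner's formula,
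$$\dv\Big\{\frac12\nabla\Gamma-(\Delta\phi)\nabla\phi\Big\}=|\nabla^2\phi|^2-(\Delta\phi)^2+{\rm Ric}(\nabla\phi,\nabla\phi).$$
Multiplying by $G$ and integrating by parts proves \eqref{RE}. Estimate \eqref{RB} follows from \eqref{TR} with $f=G\Gamma$. Next, \eqref{E2} and \eqref{DU} give
\begin{align*}
\int F'\Gamma\,\partial_t\rho&=-\int F''P'|\nabla\rho|^2\Gamma-2\int\nabla^2\phi(\nabla G,\nabla\phi)+\int\rho\la b,\nabla(F'\Gamma)\ra,\\
\int F\,\partial_t\Gamma&=2\int\la\nabla G,\nabla\phi\ra\Delta\phi+2\int FP'(\Delta\phi)^2-\int F\big\{\la b,\nabla\Gamma\ra+2\la\nabla_{\nabla\phi}b,\nabla\phi\ra\big\}.
\end{align*}
Add these, and use \eqref{RE} and $\rho\nabla(F'\Gamma)-F\nabla\Gamma=\nabla\{(\rho F'-F)\Gamma\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
(a) \emph{The case $1-\frac1d\le m<1$.} Let $z:=t\rho^{-1/n}$, so that $P=\rho z/t$. Since $\beta\ge1/n$, Lemma \ref{L3} gives
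\begin{equation}\label{ZZ}
ct^2\le z\le C\quad\text{on }(0,T]\times M.
\end{equation}
Put $\HH_s:=\int\rho z^s\Gamma$ and $a:=\frac14$. Let $\mathbb T$ be the trace-free part of $\nabla^2\phi$, and let $N:=\int P|\mathbb T|^2$. We differentiate $\HH_0$, $\HH_a$ and $\HH_n$ in turn.

For $\HH_0$, take $F=r$ and $G=P$ in \eqref{ID}. Then $FP'-G=-P/n$, and $n\ge d$ implies
\begin{equation}\label{H0}
\HH_0'\ge2N+2\RR(P)-C\HH_0.
\end{equation}

For $\HH_a$, take $F=t^ar^{1-a/n}$ and $G=\frac{m(n-a)}{n-1-a}t^ar^{m-a/n}$. Thus $G(\rho)$ is a positive constant times $Pz^a$, and
$$FP'-G=-\frac G{n-a},\qquad-F''P'|\nabla\rho|^2=\frac a{n-1-a}\,\frac{|\nabla G|^2}G.$$
Write
$$X:=\int G(\Delta\phi)^2,\qquad Y:=\int\frac{|\nabla G|^2}G\,\Gamma,\qquad Z:=\int\la b,\nabla(\rho z^a\Gamma)\ra.$$
As $n\ge d\ge2$, we have $2(\frac1d-\frac1{n-a})\ge-\frac{2a}{n(n-a)}\ge-\frac a{n-a}$. Including the explicit time derivative of $F$, we get from \eqref{ID} and \eqref{ZZ} that
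\begin{equation}\label{HA}
\HH_a'\ge\frac at\HH_a+\frac a{n-1-a}Y-\frac a{n-a}X+2\RR(G)-|Z|-C\HH_0.
\end{equation}
To control $X$, rewrite \eqref{RE} as
$$\Big(1-\frac1d\Big)\Big\{X+\int\la\nabla G,\nabla\phi\ra\Delta\phi\Big\}=\int G|\mathbb T|^2+\int\mathbb T(\nabla G,\nabla\phi)+\RR(G).$$
Since $G\le CP$, this gives $X\le\sqrt{XY}+C(N+\sqrt{NY}+|\RR(G)|)$. Hence for every $\delta>0$,
$$X\le(1+\delta)Y+C_\delta(N+|\RR(G)|).$$
In \eqref{HA} the coefficient of $Y$ strictly exceeds that of $X$. Taking $\delta$ small, we obtain
$$\frac a{n-1-a}Y-\frac a{n-a}X\ge c(X+Y)-C(N+|\RR(G)|).$$
Now set
$$\mathcal D:=\int Pz^a\big\{|\nabla^2\phi|^2+|\nabla\log\rho|^2\Gamma\big\}\le C(N+X+Y).$$
For a large constant $A_0$, \eqref{H0} and \eqref{HA} imply
\begin{equation}\label{SUM}
(A_0\HH_0+\HH_a)'\ge\frac at\HH_a+c\mathcal D-C\big\{|\RR(P)|+|\RR(G)|+|Z|+\HH_0\big\}.
\end{equation}
By \eqref{RB}, \eqref{ZZ} and Young's inequality, for every $\delta>0$,
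\begin{align*}
|\RR(P)|+|\RR(G)|&\le C\int P\big\{\Gamma+|\nabla\log\rho|\Gamma+\sqrt\Gamma|\nabla^2\phi|\big\}\le\delta\mathcal D+\frac{C_\delta}t\HH_{1-a},\\
|Z|&\le C\int\rho z^a\big\{|\nabla\log\rho|\Gamma+\sqrt\Gamma|\nabla^2\phi|\big\}\le\delta\mathcal D+C_\delta\,t\,\HH_{a-1}.
\end{align*}
The lower bound in \eqref{ZZ} gives $t\HH_{a-1}\le Ct^{-1/2}\HH_0$. Since $a<1-a<n$, for each $C$ there is $C'$ such that $Cz^{1-a}\le az^a+C'z^n$. So \eqref{SUM} yields, for some constant $A_1>0$,
\begin{equation}\label{SUM2}
(A_0\HH_0+\HH_a)'\ge-\frac{nA_1}t\HH_n-Ct^{-1/2}\HH_0.
\end{equation}

Finally, $\HH_n=t^n\int\Gamma$ can be differentiated without Bochner's formula, so no curvature appears:
\begin{align*}
\HH_n'&=\frac nt\HH_n+2t^n\int\big\{P'\Delta\phi+\la b,\nabla\phi\ra\big\}\Delta\phi\\
&\ge\frac nt\HH_n-\frac{B^2}{2m}\,t\,\HH_{n-1}\ge\frac nt\HH_n-C\HH_0.
\end{align*}
Together with \eqref{SUM2}, this shows that $\mathcal E:=A_0\HH_0+\HH_a+A_1\HH_n$ satisfies $\mathcal E'\ge-Ct^{-1/2}\mathcal E$. By \eqref{ZZ}, $A_0\HH_0\le\mathcal E\le C\HH_0$. Gronwall's lemma proves \eqref{GE}.

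(b) \emph{The case $m>1$.} With $\Lambda$ from \eqref{UB}, let
$$\theta(t):=\frac{m-1}{2(m+1)}\Lambda(t)^{1-m-\frac1d},\qquad F(r):=r-\theta E(r),\qquad G(r):=\int_0^rF'P'.$$
Since $\Lambda\ge1$ and $\log\Lambda\le\Lambda^{m-1}/(m-1)$, for $0<r\le\Lambda$ we have
\begin{equation}\label{PE}
p(r)\le\frac{m+1}{m-1}\Lambda^{m-1},\qquad E(r)\le\frac{2r}{m-1}\Lambda^{m-1},\qquad P(r)\le\frac r\theta.
\end{equation}
By this and Lemma \ref{L3}(2), $F'=1-\theta p$ satisfies
$$\frac12\le F'(r)\le C+\log\frac\rho r,\qquad0<r\le\rho=\rho_t(x).$$
Note that $\int_0^\rho\log(\rho/r)P'(r)\dd r=\int_0^\rho P(r)r^{-1}\dd r\le P(\rho)$. So, evaluated at $\rho$,
$$\frac\rho2\le F\le C\rho,\qquad\frac P2\le G\le CP,\qquad|\nabla G|\le C|\nabla P|=C\rho|\nabla p|.$$
Also $G\le FP'$, because $P'$ is increasing. Direct calculation and \eqref{PE} give
$$-F''P'|\nabla\rho|^2=\theta\rho|\nabla p|^2,\qquad\rho F'-F=-\theta P,\qquad-\dot\theta E\ge-\Lambda^{-1-\frac1d}|\dot\Lambda|\rho.$$
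Hence \eqref{ID}, \eqref{RB} and Young's inequality yield
\begin{align*}
\frac{\dd}{\dd t}\int F\Gamma&\ge\int\big\{P|\nabla^2\phi|^2+\theta\rho|\nabla p|^2\Gamma\big\}-\Lambda^{-1-\frac1d}|\dot\Lambda|\int\rho\Gamma\\
&\qquad-C\int\big\{(P+\rho+\rho|\nabla p|)\Gamma+P\sqrt\Gamma|\nabla^2\phi|\big\}\\
&\ge\frac12\int P|\nabla^2\phi|^2-C\big\{\Lambda^{m-1+\frac1d}+\Lambda^{-1-\frac1d}|\dot\Lambda|\big\}\int F\Gamma.
\end{align*}
While $\Lambda>\Lambda_*$ we have $\dot\Lambda=-c_0\Lambda^{m+2/d}$. Therefore
$$\int_0^T\big\{\Lambda^{m-1+\frac1d}+\Lambda^{-1-\frac1d}|\dot\Lambda|\big\}\dd t\le\frac d{c_0}+d+T\Lambda_*^{m-1+\frac1d}.$$
As $P\ge\vv\rho$, Gronwall's lemma proves \eqref{GE}. By Lemma \ref{L3}, all constants in this step are independent of $m\ge2$ when $|M|>1$.

(c) \emph{The case $m=1$.} This is the known argument recalled at the start of the section. Take a smooth $h$ with $\partial_\n h=-2\|\mathbb I\|_\infty$ and let $\Psi:=\e^h\Gamma$. Then $\partial_\n\Psi\le0$. By Bochner's formula and Young's inequality, $(\partial_t+\Delta+\nabla_b)\Psi\ge-C\Psi$. So
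$$\frac{\dd}{\dd t}\int\rho\Psi=\int\rho(\partial_t+\Delta+\nabla_b)\Psi-\int_{\partial M}\rho\,\partial_\n\Psi\ge-C\int\rho\Psi,$$
which gives \eqref{GE}.
\end{proof}

Let $H_t$ be the Neumann heat semigroup. Taking $b=0$ in (c) and letting $\rho_0$ tend to a Dirac measure, we recover the estimate
\begin{equation}\label{HT}
|\nabla H_t\psi|^2\le CH_t|\nabla\psi|^2,\qquad t\in(0,1],\ \psi\in C_N^\infty.
\end{equation}

\subsection{Stability with drift: proof of Theorem \ref{T2}}

For a positive continuous density $\sigma$ and $w\in L^2(M)$ with $\int w=0$, let
$$\|w\|_{-1,\sigma}:=\sup\Big\{\int\psi w:\ \psi\in C_N^\infty,\ \int\sigma|\nabla\psi|^2\le1\Big\}.$$
By density, the supremum may equally be taken over $\psi\in H^1(M)$. A constant speed $\W$-geodesic $(\mu^s)_{s\in[0,1]}$ is a superposition of minimizing curves in $M$, and hence
\begin{equation}\label{GD}
|\mu^{s'}(f)-\mu^s(f)|\le\W(\mu^0,\mu^1)\int_s^{s'}\mu^r(|\nabla f|^2)^{\frac12}\dd r,\qquad s\le s',\ f\in C^1(M).
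\end{equation}
The next lemma is standard. Its first part is Kuwada's duality argument \cite{Ku}.

\begin{lem}\label{L5}
Let $(\sigma^s)_{s\in[0,1]}$ be a Lipschitz curve in $C(M)$ consisting of positive probability densities. Then
$$\W(\sigma^0,\sigma^1)^2\le\int_0^1\|\partial_s\sigma^s\|_{-1,\sigma^s}^2\dd s.$$
If the curve is $C^1$, then $\lim_{h\downarrow0}h^{-1}\W(\sigma^s,\sigma^{s+h})=\|\partial_s\sigma^s\|_{-1,\sigma^s}$ for every $s\in[0,1)$.
\end{lem}

\begin{proof}
For a Lipschitz function $f$, the Hopf--Lax function $f_s(x):=\inf_y\{f(y)+{\rm dist}(x,y)^2/(2s)\}$ is Lipschitz and satisfies $\partial_sf_s+\frac12|\nabla f_s|^2\le0$ a.e. Hence $\frac{\dd}{\dd s}\int f_s\sigma^s\le\frac12\|\partial_s\sigma^s\|_{-1,\sigma^s}^2$ for a.e. $s$. Integration and Kantorovich duality give the first assertion, and with it the upper bound in the second. For the lower bound, apply \eqref{GD} to a geodesic from $\sigma^s$ to $\sigma^{s+h}$, divide by $h$, and let $h\downarrow0$.
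\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) \emph{Variation of the data.} Let $(\rho_0^s,b^s,\vv^s)_{s\in[0,1]}$ be a family of data satisfying {\bf(A)}, with solutions $\rho^s$. Fix a value of $s$ at which the family is differentiable, and let $\phi$ solve \eqref{DU} along $\rho^s$. Differentiating \eqref{E2} in $s$ and integrating by parts, we find
$$\frac{\dd}{\dd t}\int\phi\,\partial_s\rho^s=\int\rho^s\big\{(\partial_s\vv^s)\Delta\phi+\la\partial_sb^s,\nabla\phi\ra\big\}.$$
So Proposition \ref{P1} gives
\begin{equation}\label{VAR}
\|\partial_s\rho_\tau^s\|_{-1,\rho_\tau^s}\le C\Big\{\|\partial_s\rho_0^s\|_{-1,\rho_0^s}+\int_0^\tau\|\partial_sb_t^s\|_\infty\dd t+\big|\partial_s\sqrt{\vv^s}\big|\Big\}.
\end{equation}

(b) \emph{Convergence and dependence on the drift.} Fix $\rho_0\in\DD$, and interpolate linearly between two smooth drifts and between two values of $\sqrt\vv$. By \eqref{VAR} and Lemma \ref{L5}, the corresponding solutions satisfy
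$$\W(\rho_\tau,\tilde\rho_\tau)\le C\Big\{\int_0^\tau\|b_t-\tilde b_t\|_\infty\dd t+\big|\sqrt\vv-\sqrt{\tilde\vv}\big|\Big\}.$$
Along a regularization, {\bf(A)} holds for all large $j$. Hence the solutions converge, the limit $S_t^b\rho_0$ is independent of the regularization, and \eqref{ST} holds for $\mu=\nu\in\DD$. By lower semicontinuity, $S_t^b$ does not increase the total variation distance on $\DD$.

(c) \emph{Dependence on the initial value.} Let $\mu,\nu\in\DD$ be joined by a geodesic $\mu^s$. For $\eta\in(0,1]$ put $\rho_0^s:=H_\eta\mu^s$. The heat kernel at time $\eta$ is smooth and positive. So this curve lies in $\DD$, has a positive lower bound, and is Lipschitz in every Sobolev space $H^k(M)$. In particular it is a.e. differentiable in $C^{2,1/2}(M)$. By \eqref{GD} and \eqref{HT},
$$\|\partial_s\rho_0^s\|_{-1,\rho_0^s}\le C\,\W(\mu,\nu),$$
with $C$ independent of $\eta$. Apply \eqref{VAR} and Lemma \ref{L5} with $(b^j,\vv_j)$ fixed, and let $j\to\infty$. This gives
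$$\W(S_t^bH_\eta\mu,S_t^bH_\eta\nu)\le C\,\W(\mu,\nu).$$
As $\eta\to0$, we have $H_\eta\mu\to\mu$ and $H_\eta\nu\to\nu$ in $L^1$. By (b), \eqref{ST} follows on $\DD$, and by density it extends to $\PP$. The uniformity in $m$ comes from Proposition \ref{P1}.

(d) \emph{The limit is a weak solution.} By a diagonal argument, $S_\cdot^b\mu$ is the limit in $C([0,T];\PP)$ of classical solutions $\rho^j$ satisfying {\bf(A)}. By \eqref{UB}, it has densities $\rho_t\le\Lambda(t)$. Moreover $\int(\rho_t^j)^m\le|M|+\Lambda(t)^{(m-1)^+}$, which is integrable on $[0,T]$.

Fix $t_0>0$. Testing \eqref{E2} with $(\rho^j)^m$ shows that $(\rho^j)^m$ is bounded in $L^2(t_0,T;H^1)$. Let $\chi$ be a weak limit point. The uniform bound on $\rho^j$ and the convergence in $\PP$ imply $\rho^j\to\rho$ strongly in $L^2(t_0,T;(H^1)^*)$. Hence $\int_{t_0}^T\!\int\rho^j(\rho^j)^m\to\int_{t_0}^T\!\int\rho\chi$ along the subsequence, and Minty's monotonicity argument gives $\chi=\rho^m$. We may therefore pass to the limit in the weak form of \eqref{E2} and obtain \eqref{WK}.
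\end{proof}

\subsection{Sharp exponent and rate: proof of Theorem \ref{T1}}

Here $|M|=1$, $b=0$ and $\vv=0$.

\begin{proof}[Proof of Theorem \ref{T1}$(1)$]
There is $t_0>0$, independent of $\rho_0$, such that $c\le\rho_t\le C$ for $t\ge t_0$. For $m<1$ this is Lemma \ref{L3}. For $m\ge1$, the bound $\rho_t\le C$ for $t\ge1$ implies $|\{\rho_t>\frac12\}|\ge\frac1{2C}$, and Lemma \ref{L2}(2) applies with $\ell=\frac14$ on a long enough interval.

After time $t_0$, the mean zero function $\rho-1$ solves a uniformly parabolic Neumann problem in divergence form. Poincar\'e's inequality and Moser's estimate $\|\rho_{t+1}-1\|_\infty\le C\|\rho_t-1\|_2$ give $\|\rho_t-1\|_\infty\le C\e^{-ct}$. Since $\int(\Delta\phi)^2\ge\lambda_1\int\Gamma$, we obtain
$$\frac{\dd}{\dd t}\int\Gamma=2m\int\rho^{m-1}(\Delta\phi)^2\ge(2m\lambda_1-C\e^{-ct})\int\Gamma,\qquad t_0\le t<\tau.$$
Combined with Proposition \ref{P1} on $[0,t_0\wedge\tau]$, this yields
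$$\int\rho_0|\nabla\phi_0|^2\le C\e^{-2m\lambda_1\tau}\int\rho_\tau|\nabla\psi|^2,\qquad\tau>0.$$
Steps (a) and (c) of the preceding proof, with this estimate and with no regularization, give $\Lip(S_\tau)\le C\e^{-m\lambda_1\tau}$. Step (d) shows that the extension consists of weak solutions.

For the lower bound, let $\varphi$ be a Neumann eigenfunction with eigenvalue $\lambda_1$. Then $\partial_s|_{s=0}S_t(1+s\varphi)=\e^{-m\lambda_1t}\varphi$. By Lemma \ref{L5},
$$\lim_{s\downarrow0}\frac{\W(S_t(1+s\varphi),S_t1)}{\W(1+s\varphi,1)}=\e^{-m\lambda_1t},$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}$(2)$]
Suppose that $\Lip(S_t)$ is bounded on some $[0,T]$. By the semigroup property it is then bounded on every bounded interval. By Lemma \ref{L5}, the squared speed of $t\mapsto\rho_t=S_t\rho_0$ is
$$\mathcal I(\rho_t):=\|\Delta\rho_t^m\|_{-1,\rho_t}^2=m^2\int\rho_t^{2m-1}|\nabla\log\rho_t|^2.$$
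Comparing the solutions starting at $\rho_0$ and at $\rho_h$, and letting $h\downarrow0$, gives
\begin{equation}\label{FI}
\mathcal I(\rho_t)\le\Lip(S_t)^2\,\mathcal I(\rho_0).
\end{equation}

Assume $\|\rho_0\|_\infty>2$ and let $\mm:=2\int(\rho_0-1)^+\le2$. Since $\int(\rho_t-1)^+$ is nonincreasing, $\int_{\{\rho_t>2\}}\rho_t\le\mm$. Apply Lemma \ref{L2}(1) with $k=2$ and $\delta=1$ to the solution of $\dot\Lambda=-c_0\Lambda^m(\Lambda/\mm)^{2/d}$ with $\Lambda(0)=2\|\rho_0\|_\infty$. It shows that $\rho_{t_*}\le4$ at the time
$$t_*:=\frac{\mm^{2/d}}{c_0}\int_4^{2\|\rho_0\|_\infty}r^{-m-\frac2d}\dd r.$$
Take a convex $C^2$ function $\Phi$ vanishing on $[0,4]$, such that $\Phi''$ is supported in $[4,5]$ and has integral one. Then $\Phi(r)\ge(r-5)^+$, and
$$-\frac{\dd}{\dd t}\int\Phi(\rho_t)=m\int\Phi''(\rho_t)\rho_t^{m-1}|\nabla\rho_t|^2\le C\,\mathcal I(\rho_t).$$
So by \eqref{FI}, any family of initial data with bounded $t_*$ satisfies
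\begin{equation}\label{CT}
\int(\rho_0-5)^+\le C\,t_*\,\mathcal I(\rho_0).
\end{equation}
We construct families violating \eqref{CT}, in coordinates centered at an interior point of $M$.

(a) Let $d\ge3$. Take $\zeta\in C_0^\infty(\mathbb R^d;[0,1])$ equal to $1$ on the unit ball. For large $j$ let $\rho_0(x):=c_j\,j^{\zeta(jx)}$, where the normalizing constants satisfy $c_j\le1$ and $c_j\to1$. Then
\begin{gather*}
\int(\rho_0-5)^+\ge cj^{1-d},\qquad\mm\le Cj^{1-d},\\
t_*\le Cj^{\max\{\frac2d,1-m\}-2}\log j,\qquad\mathcal I(\rho_0)\le Cj^{2-d+(2m-1)^+}(\log j)^2.
\end{gather*}
Thus $t_*\to0$, and \eqref{CT} gives $1\le Cj^\gamma(\log j)^3$ with
$$\gamma:=\max\Big\{\frac2d,1-m\Big\}+(2m-1)^+-1.$$
Since $d\ge3$ and $0<m<1-\frac1d$, we have $\gamma<0$, a contradiction.

(b) Let $d=2$, so that $q:=\frac12-m>0$. A point has zero capacity. So there are smooth functions $0\le\chi_j\le1$, equal to $1$ near the point, whose supports shrink to it and which satisfy $\int|\nabla\chi_j|^2\to0$. Choose $s_j\in(0,1)$ so that
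$$\rho_0:=\frac12(1-s_j\chi_j)^{-1/q}$$
has mass one. Then $\mathcal I(\rho_0)=\frac{m^2}{q^2}\int|\nabla\rho_0^{-q}|^2\to0$, while $\int(\rho_0-5)^+\to\frac12$. The times $t_*$ are bounded, because $\int_4^\infty r^{-m-1}\dd r<\infty$. This contradicts \eqref{CT}.
\end{proof}

\section{Distribution dependent drifts}

We now consider \eqref{E1} with the drift $b_t(\cdot,\mu_t)$, where $\mu_t$ is the solution itself.
\begin{enumerate}
\item[{\bf(C)}] \emph{The vector field $b_t(x,\mu)$ is continuous on $[0,T]\times M\times\PP$. For each $\mu\in\PP$ it satisfies {\bf(B)}, and}
$$\|b_t(\cdot,\mu)-b_t(\cdot,\nu)\|_\infty\le B\,\W(\mu,\nu),\qquad t\in[0,T],\ \mu,\nu\in\PP.$$
\end{enumerate}
For a curve $\mu_\cdot\in C([0,T];\PP)$, the drift $b_t^\mu:=b_t(\cdot,\mu_t)$ satisfies {\bf(B)}.

\begin{thm}\label{T3}
Let $m>1-\frac1d$ and assume {\bf(C)}. For every $\mu_0\in\PP$ there is a unique curve $\mu_\cdot\in C([0,T];\PP)$ such that $\mu_t=S_t^{b^\mu}\mu_0$ for $t\in[0,T]$. It is a weak solution of \eqref{E1} with drift $b^\mu$. Any two such curves satisfy
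$$\sup_{t\le T}\W(\mu_t,\nu_t)\le C\,\W(\mu_0,\nu_0)$$
with $C=C(M,m,B,T)$. If $|M|>1$, then $C$ does not depend on $m\ge2$.
\end{thm}

\begin{proof}
We use the usual fixed point argument for McKean--Vlasov equations, as in \cite[Section 3]{W23}. Let $C_1$ be the constant in \eqref{ST}. Equip $C([0,T];\PP)$ with the complete metric $\sup_{t\le T}\e^{-2C_1Bt}\W(\mu_t,\nu_t)$. For fixed $\gamma\in\PP$, \eqref{ST} and {\bf(C)} show that the map $\mu_\cdot\mapsto S_\cdot^{b^\mu}\gamma$ has Lipschitz constant at most $\frac12$. It therefore has a unique fixed point, which is a weak solution by Theorem \ref{T2}. Fixed points with initial values $\mu_0$ and $\nu_0$ satisfy
$$\W(\mu_t,\nu_t)\le C_1\W(\mu_0,\nu_0)+C_1B\int_0^t\W(\mu_s,\nu_s)\dd s.$$
Gronwall's lemma gives the estimate with $C=C_1\e^{C_1BT}$.
\end{proof}

The drift $b(x,\mu)=-\nabla V(x)-(\nabla W*\mu)(x)$ satisfies {\bf(C)} on $M=\bar D$, which proves the assertions of Example 1.1.

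\end{document}
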